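\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofhead}[1]{\medskip\centerline{\bf #1:}\nopagebreak\medskip}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Integrable quasilinear wave equations and\\ tetrahedral line complexes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two linear maps from $P^n$ to $P^3$ single out those lines of $P^n$ whose two images meet. These lines form a quadratic complex, which for $n=3$ and generic maps is the tetrahedral complex. We use such complexes to classify the equations
$$
\sum_{i,j=1}^n f_{ij}(u_{x^1},\dots,u_{x^n})\,u_{x^ix^j}=0
$$
that are integrable by the method of hydrodynamic reductions, for every $n\geq 4$ and every rank $r\geq 3$ of the matrix $f_{ij}$. Linear degeneracy is not assumed. An integrable equation of rank $3$ is essentially three-dimensional, and one of rank at least $5$ is equivalent to a linear equation. In rank $4$ there are exactly fifteen nonlinear normal forms: seven in 4D, five in 5D, two in 6D and one in 7D. All of them are linearly degenerate, have Lax pairs, and are travelling wave reductions of the seven-dimensional one. In 4D we also prove that integrability is equivalent to half-flatness of the characteristic conformal structure on every solution.
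\end{abstract}

\section{Introduction}

This paper deals with quasilinear wave equations in $n$ independent variables,
\begin{equation}
\sum_{i,j=1}^n f_{ij}(u_1,\dots,u_n)\,u_{ij}=0,
\label{u}
\end{equation}
where $u_i=u_{x^i}$ and $u_{ij}=u_{x^ix^j}$. We work locally with holomorphic coefficients, near a point where the symmetric matrix $f_{ij}$ has constant rank $r$. Our only assumption is $r\geq 3$, which says that the symbol is an irreducible quadratic form. Linear changes of $x^1,\dots,x^n,u$ act projectively on the space $P^n$ with affine coordinates $p_i=u_i$, and the conformal class of
$$
f=f_{ij}(p)\,dp_i\,dp_j
$$
transforms accordingly \cite[Sect.~3]{BFT}. Two equations are {\it equivalent} if they differ by such a change and a nonzero factor. Travelling wave reductions of (\ref{u}) correspond to restrictions of $f$ to affine subspaces. {\it Integrability} is understood in the sense of hydrodynamic reductions \cite{FK}; the definition is recalled in Sect.~2.1.

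The case $n=3$ is well understood. Burovskiy, Ferapontov and Tsarev \cite{BFT} showed that integrable equations form a $20$-dimensional family, whose generic member has transcendental coefficients \cite{OS}. Ferapontov and Moss \cite{FM} identified linearly degenerate equations with quadratic line complexes. Going through the Segre classification of complexes in $P^3$, they proved that the integrable linearly degenerate equations fall into five nonlinear types and the linear one \cite[Theorem~4]{FM}.

For $n\geq4$ a number of integrable examples are known \cite{MAS, FK, MS, DFKN}, among them a six-dimensional equation of Sergyeyev \cite{S}. Complete results exist for neighbouring classes. Ferapontov, Khusnutdinova and Klein \cite{FKK} treated two-component systems of hydrodynamic type, for which the maximal dimension is six. The work closest to ours is that of Doubrov, Ferapontov, Kruglikov and Novikov \cite{DFKN}. With the help of computer algebra they classified integrable pairs of first order equations for two functions in 4D, and obtained several equations (\ref{u}) by eliminating one function. For scalar second order equations in 4D, Calderbank and Kruglikov \cite{CK} related Lax pairs to half-flatness of the characteristic conformal structure. Half-flatness implies the Monge--Amp\`ere property \cite{BFKN}, but this places no restriction on (\ref{u}). As far as we know, integrable equations (\ref{u}) have not been classified in any dimension $n\geq4$.

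We extend Theorem~4 of \cite{FM} to all $n\geq 4$, without the hypothesis of linear degeneracy. Let $A,B:\C^{n+1}\to\C^4$ be linear maps, and let $M({\bf p})=(A{\bf p}\,|\,B{\bf p})$, a $4\times2$ matrix of linear forms. The lines ${\bf pq}$ of $P^n$ with
$$
\det\big(M({\bf p})\,|\,M({\bf q})\big)=0
$$
form a quadratic complex, which we call {\it generalised tetrahedral}. Its Monge form is $f=\det(M\,|\,dM)$, and the corresponding {\it generalised tetrahedral equation} is
\begin{equation}
\det\big(M(1,u_1,\dots,u_n)\,|\,M(0,\partial_1,\dots,\partial_n)\big)\,u=0.
\label{tetra}
\end{equation}
Here the operators $\partial_i=\partial_{x^i}$ are written to the right of the coefficients when the determinant is expanded.

\begin{theorem}
An equation (\ref{u}) of rank $r\geq3$ is integrable if and only if it is equivalent to one of the following:

\noindent (a) for $r\geq5$, a linear equation with constant coefficients;

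\noindent (b) for $r=4$, a generalised tetrahedral equation (\ref{tetra});

\noindent (c) for $r=3$, an integrable equation in $x^1,x^2,x^3$, the other variables being parameters.
\end{theorem}

In particular, for $r\geq 4$ integrability implies linear degeneracy, and for $n\geq5$ every integrable equation with $\det f_{ij}\neq0$ is equivalent to a linear one. Up to equivalence and the addition of parameters, every equation (\ref{tetra}) is a travelling wave reduction of the seven-dimensional equation in which the eight entries of $M$ are independent:
\begin{equation}
\det\begin{pmatrix}
1&u_1&0&\partial_1\\
u_2&u_3&\partial_2&\partial_3\\
u_4&u_5&\partial_4&\partial_5\\
u_6&u_7&\partial_6&\partial_7
\end{pmatrix}u=0.
\label{master}
\end{equation}

Theorem 2 of Sect.~3 lists the normal forms in case (b). Apart from the linear equation there are exactly fifteen, with no continuous parameters. Five of them, including (\ref{master}) and one four-dimensional equation, appear to be new. In Sect.~4 we show that for $n=r=4$ the half-flatness test selects the same equations (Theorem 3). We also show that real integrable equations of Lorentzian signature are linearisable for all $n\geq4$.

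No computer calculations are needed. We write the integrability conditions as one identity for three null vectors. This identity determines $f$ from its $1$-jet at a point, and it restricts the $1$-jet when two of the vectors are orthogonal. It then suffices to realise every admissible $1$-jet by an equation from Theorem 1. The description of hydrodynamic reductions by null conjugate nets, and the determination by a $1$-jet, are due to \cite{BFT} for $n=3$; see \cite{C} for a general theory of such nets. The quadratic map ${\bf p}\mapsto A{\bf p}\wedge B{\bf p}$ goes back to Chasles. It was used in \cite{DFKN}, together with Kronecker normal forms, to parametrise first order systems.

\section{Integrable PDEs and generalised tetrahedral complexes}

We first derive the integrability condition (Sect.~2.1) and show that an integrable equation is determined by a $1$-jet (Sect.~2.2). Equations (\ref{tetra}) are studied in Sect.~2.3.

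For tangent vectors $\xi,\zeta,v,w\in\C^n$ at a point $p$ we write
$$
(v,w)=f(v,w),\qquad h(\xi;v,w)=(\partial_\xi f)(v,w),\qquad H(\xi,\zeta;v,w)=(\partial_\xi\partial_\zeta f)(v,w),
$$
where $\partial_\xi$ is the directional derivative in the coordinates $p_i$. The kernel of $f$ is denoted by $K$. Since $r\geq3$, the null cone $(v,v)=0$ is irreducible and spans $\C^n$, and a quadratic form vanishing on it is a multiple of $f$.

\subsection{The integrability condition}

An $N$-component hydrodynamic reduction of (\ref{u}) is a substitution $p=p(R^1,\dots,R^N)$ in which the phases $R^i$ are an arbitrary solution of commuting diagonal systems $R^i_{x^a}=\lambda^i_a(R)R^i_{x^1}$, with $\lambda^i_1=1$. Put $D_i=\partial/\partial R^i$ and $\xi_i=D_ip$. The relations $\partial_ap_b=\partial_bp_a$ say that $\xi_i$ is proportional to $(\lambda^i_1,\dots,\lambda^i_n)$. Equation (\ref{u}) becomes $(\xi_i,\xi_i)=0$. The commutativity conditions say that $D_j\lambda^i$ is proportional to $\lambda^j-\lambda^i$, that is, $D_j\xi_i\in\langle\xi_i,\xi_j\rangle$. Thus a reduction is a conjugate net with null coordinate lines.

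As usual, the $\xi_i$ are taken in general position, so that $(\xi_i,\xi_j)\neq0$ for $i\neq j$. Any three of them then have nonzero Gram determinant. Differentiating $(\xi_j,\xi_j)=0$ by $R^i$ fixes the coefficients of the net, and gives the Gibbons--Tsarev system
\begin{equation}
D_ip=\xi_i,\qquad D_j\xi_i=a_{ij}\xi_i+a_{ji}\xi_j,\qquad a_{ij}=-\frac{h(\xi_i;\xi_j,\xi_j)}{2(\xi_i,\xi_j)},\qquad i\neq j.
\label{GT}
\end{equation}
Equation (\ref{u}) is {\it integrable} if this system is in involution, that is, if its compatibility conditions hold identically in $p$ and in the null vectors $\xi_i$. By Darboux's existence theorem, this means that any $N$ null curves through a point, with tangents in general position, extend to a net. The reductions then depend on $(n-2)N$ functions of one variable, as required in \cite{FK}. Null conjugate nets are preserved by projective transformations and by rescalings of $f$, so integrability is invariant under equivalence.

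\begin{lemma}
Equation (\ref{u}) is integrable if and only if, at every point and for all null vectors $\xi_1,\xi_2,\xi_3$ with $(\xi_1,\xi_2)(\xi_3,\xi_2)\ne0$,
\begin{equation}
(\xi_1,\xi_3)\Big[H(\xi_1,\xi_3;\xi_2,\xi_2)+2a_{32}h(\xi_1;\xi_2,\xi_3)+2a_{12}h(\xi_3;\xi_2,\xi_1)+2a_{12}a_{32}(\xi_1,\xi_3)\Big]=PQ,
\label{int}
\end{equation}
where
$$
P=a_{32}-a_{12},\qquad Q=(\xi_1,\xi_2)\,h(\xi_1;\xi_3,\xi_3)-(\xi_3,\xi_2)\,h(\xi_3;\xi_1,\xi_1).
$$
\end{lemma}

\proofhead{Proof}

Compatibility of (\ref{GT}) means that $D_kD_j\xi_i$ is symmetric in the distinct indices $i,j,k$. Since $\xi_i,\xi_j,\xi_k$ are independent, this amounts to
\begin{equation}
D_3a_{12}=a_{12}a_{23}+a_{13}a_{32}-a_{12}a_{13}
\label{darb}
\end{equation}
and the relations obtained by renaming the indices. The derivative $D_3a_{12}$ is found by differentiating $h(\xi_1;\xi_2,\xi_2)+2a_{12}(\xi_1,\xi_2)=0$. By (\ref{GT}),
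\begin{align*}
D_3\,h(\xi_1;\xi_2,\xi_2)&=H(\xi_1,\xi_3;\xi_2,\xi_2)-2a_{12}(a_{13}+2a_{23})(\xi_1,\xi_2)\\
&\qquad-2a_{31}a_{32}(\xi_3,\xi_2)+2a_{32}h(\xi_1;\xi_2,\xi_3),\\
D_3(\xi_1,\xi_2)&=h(\xi_3;\xi_2,\xi_1)+(a_{13}+a_{23})(\xi_1,\xi_2)+a_{31}(\xi_3,\xi_2)+a_{32}(\xi_1,\xi_3).
\end{align*}
Collecting terms, we see that (\ref{darb}) holds exactly when the square bracket in (\ref{int}) equals
$$
-2(a_{32}-a_{12})\big(a_{13}(\xi_1,\xi_2)-a_{31}(\xi_3,\xi_2)\big)=\frac{PQ}{(\xi_1,\xi_3)}.
$$
This is (\ref{int}) for $(\xi_1,\xi_3)\neq0$, and it extends to $(\xi_1,\xi_3)=0$ by continuity. \hfill$\square$

\medskip

Identity (\ref{int}) involves only the restriction of $f$ to $p+\langle\xi_1,\xi_2,\xi_3\rangle$. Hence {\it an equation is integrable if and only if all its nondegenerate travelling wave reductions to 3D are integrable}. The identity is also preserved when $f$ is pulled back by an affine map.

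\subsection{First jets}

\begin{lemma}
If $f$ and $\tilde f$ are integrable and have the same $1$-jet at a point, then they are proportional near that point.
\end{lemma}

\proofhead{Proof}

Let the point be $p=0$. Choose a constant vector $e$ which is not null there, and rescale so that $f(e,e)=\tilde f(e,e)=1$ identically. The $1$-jets still agree. Suppose that $\tilde f-f=\delta+O(|p|^{m+1})$, where $\delta\neq0$ is homogeneous of degree $m\geq2$ in $p$.

Take three pairwise non-orthogonal null vectors $\xi_i$ at the origin. By the implicit function theorem they extend to null vector fields of $f$, and to null vector fields of $\tilde f$, in such a way that the two extensions differ by $O(|p|^m)$. Subtract the two identities (\ref{int}). The terms without $H$ contribute $O(|p|^{m-1})$, so the terms of degree $m-2$ give $\partial_{\xi_1}\partial_{\xi_3}\delta(\xi_2,\xi_2)=0$. As null vectors span $\C^n$, the homogeneous polynomial $\delta(\xi_2,\xi_2)$ has zero Hessian and therefore vanishes. So $\delta$ is a scalar polynomial times $f|_{p=0}$. Now $\delta(e,e)=0$ gives $\delta=0$, a contradiction. \hfill$\square$

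\medskip

We call $h$ {\it trivial} if, for some linear forms $\varphi,\psi$,
\begin{equation}
h(\xi;v,v)=\varphi(\xi)(v,v)+\psi(v)(\xi,v).
\label{triv}
\end{equation}
Multiplying $f$ by $1+\varphi(p)$ adds $\varphi(\xi)(v,v)$ to $h$ at the origin. Pulling $f$ back by $p\mapsto p/(1+\sigma(p))$, with $\sigma$ linear, adds $-2\sigma(\xi)(v,v)-2\sigma(v)(\xi,v)$. So an equivalence can add any trivial term to $h$ at a given point without changing $f$ there.

An {\it isotropic pair} is a pair of vectors $\xi,\zeta$, independent modulo $K$, with $(\xi,\xi)=(\xi,\zeta)=(\zeta,\zeta)=0$. Let $G$ be the connected group of linear automorphisms of $\C^n$ which preserve $K$ and induce an element of ${\bf SO}(r)$ on $\C^n/K$. By Witt's theorem the isotropic pairs form one $G$-orbit for $r\geq5$. For $r=4$ they form two orbits, corresponding to the two families of null planes. Each orbit is irreducible. We say that $h$ {\it vanishes on an orbit} if $h(\xi;\zeta,\zeta)=0$ for all pairs in it. Trivial terms do not affect this property.

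\begin{lemma}
(i) If $h(\,\cdot\,;\zeta,\zeta)$ is a multiple of $(\,\cdot\,,\zeta)$ for generic null $\zeta$, then $h$ is trivial.

\noindent (ii) If $r\geq4$ and $h$ vanishes on all isotropic pairs, then $h$ is trivial.

\noindent (iii) An integrable equation for which $h$ is trivial at one point is equivalent to a linear equation.
\end{lemma}

\proofhead{Proof}

(i) By continuity the hypothesis holds for all null $\zeta\notin K$. Take $e$ with $(e,e)\ne0$. The quadratic form $h(e;v,v)$ vanishes on the null vectors of $e^\perp$, where $f$ has rank $r-1\geq2$. Hence $h(e;v,v)=c\,(v,v)+\psi(v)(e,v)$ for a constant $c$ and a linear form $\psi$. The multiplier in the hypothesis is therefore $\psi(\zeta)$. So $h(\xi;v,v)-\psi(v)(\xi,v)$ vanishes for null $v$, which gives (\ref{triv}).

(ii) For null $\zeta\notin K$, the form $f$ has rank $r-2\geq2$ on $\zeta^\perp$. So the vectors forming an isotropic pair with $\zeta$ span $\zeta^\perp$, and (i) applies.

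(iii) After an equivalence, $h=0$ at the point. Constant forms satisfy (\ref{int}), so Lemma 2 applies. \hfill$\square$

\subsection{Generalised tetrahedral complexes}

Let $f=\det(M\,|\,dM)$. Place the origin of the affine chart at a point where $M$ has rank two. After multiplying $M$ on the left by a constant matrix, we have
$$
M(p)=\begin{pmatrix}I+Y(p)\\ X(p)\end{pmatrix},
$$
where $X$ and $Y$ are $2\times2$ matrices of linear forms, which may be arbitrary. Put $Z=X(I+Y)^{-1}$. The formula for a block determinant gives
\begin{equation}
f=\det(I+Y)\,\det(dX-Z\,dY)=\det(I+Y)^2\,\det dZ.
\label{local}
\end{equation}
Thus $f$ is the pull-back of the flat conformal structure $\det dZ$ of the Klein quadric ${\bf Gr}(2,4)$ by the map $\Phi$ which sends $p$ to the column space of $M(p)$. In particular $r\leq4$, with equality exactly when $\Phi$ is dominant. We shall also need the expansion
\begin{equation}
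\det\big(X(v)-Z(p)Y(v)\big)=\det X(v)-\tr\big(\adj X(v)\,X(p)\,Y(v)\big)+O(|p|^2),
\label{jet}
\end{equation}
where $\adj$ denotes the adjugate matrix.

Let $r=4$. At the origin, an isotropic pair $\xi,\zeta$ gives independent rank one matrices $X(\xi),X(\zeta)$. They have either a common kernel (an {\it $\alpha$-pair}) or a common image (a {\it $\beta$-pair}). At any point, the $\beta$-pairs are the pairs tangent to a subspace $\{p:\phi M(p)=0\}$, where $\phi\neq 0$ is a row vector. The restriction of $f$ to such a subspace is identically zero. Hence $h$ vanishes on $\beta$-pairs at every point.

\begin{lemma}
Every generalised tetrahedral equation of rank $r\geq3$ is integrable.
\end{lemma}

\proofhead{Proof}

Travelling wave reductions of (\ref{tetra}) are again of this form, so we may take $n=3$. A triple of pairwise non-orthogonal null vectors persists under small perturbations of $A$ and $B$. By continuity it is enough to verify (\ref{int}) for generic $A,B$. We may then take $A=I$ and $B={\rm diag}(c_0,c_1,c_2,c_3)$ with distinct $c_a$, which is the classical tetrahedral complex. Through a generic point ${\bf q}$ passes the net given in homogeneous coordinates by
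$$
{\bf p}(R)=\exp\Big(\sum_{i=1}^3R^i(\lambda_i-B)^{-1}\Big)\,{\bf q},
$$
where the $\lambda_i$ are distinct constants different from the $c_a$. It satisfies
$$
B\,D_i{\bf p}=\lambda_iD_i{\bf p}-{\bf p},\qquad (\lambda_j-\lambda_i)D_iD_j{\bf p}=D_i{\bf p}-D_j{\bf p}.
$$
The first relation shows that the coordinate lines are null, and the second that the net is conjugate. As $\lambda_i$ varies, the direction of $D_i{\bf p}$ at ${\bf q}$ runs through a dense part of the null conic. So (\ref{int}) holds for generic triples, and hence for all. \hfill$\square$

\medskip

These equations also have a common Lax representation. Introduce an extra variable $x^0$ and put $F=x^0+u(x^1,\dots,x^n)$. The rows of $A$ and $B$ define constant vector fields $A_\mu,B_\mu$ on $\C^{n+1}$, $\mu=1,\dots,4$. The rows of $M(1,u_1,\dots,u_n)$ are then $(A_\mu F,B_\mu F)$. For $\lambda\in\C$ put
$$
\Pi_\lambda=\Big\{\sum\phi^\mu(A_\mu+\lambda B_\mu)\ :\ \sum\phi^\mu A_\mu F=\sum\phi^\mu B_\mu F=0\Big\}.
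$$
This distribution is independent of $x^0$ and tangent to the level sets of $F$. Dropping $\partial_0$, we regard it as a distribution in the space of $x^1,\dots,x^n$. Vectors in that space are linear forms in $v$, and at $p=0$ the space $\Pi_\lambda$ is spanned by the two entries of $X(v)(1,\lambda)^t$. So for $r=4$ it is two-dimensional, and the isotropic pairs it annihilates are $\alpha$-pairs.

\begin{lemma}
Let $r=4$. On every solution of (\ref{tetra}) the distributions $\Pi_\lambda$ are integrable. Conversely, if $A+\lambda B$ has rank four, integrability of $\Pi_\lambda$ implies (\ref{tetra}).
\end{lemma}

\proofhead{Proof}

Pull the functions $A_\mu F$, $B_\mu F$ back to $\C^4$ by the map $t\mapsto x+\sum t^\mu(A_\mu+\lambda B_\mu)$, and put
$$
\theta=\sum (A_\mu F+\lambda B_\mu F)\,dt^\mu=dF,\qquad \omega=\sum (B_\mu F)\,dt^\mu.
$$
The map takes the distribution $\theta=\omega=0$ isomorphically onto $\Pi_\lambda$. Since $d\theta=0$, the Frobenius condition for this distribution is
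$$
0=\theta\wedge\omega\wedge d\omega=\sum (A_\mu F)(B_\nu F)(A_\rho B_\sigma F)\,dt^\mu\wedge dt^\nu\wedge dt^\rho\wedge dt^\sigma,
$$
and this is (\ref{tetra}). If $A+\lambda B$ has rank four, the map is an embedding, which gives the converse. \hfill$\square$

\medskip

\noindent{\bf Example.} The matrix $M$ with rows $(p_1,p_2)$, $(p_3,p_4)$, $(1,p_5)$, $(0,1)$ gives the five-dimensional equation of Mart\'inez Alonso and Shabat \cite{MAS},
$$
u_{14}-u_{23}+u_1u_{35}-u_3u_{15}=0.
$$
Here $\Pi_\lambda$ is spanned by $\partial_1+\lambda\partial_2-\lambda u_1\partial_5$ and $\partial_3+\lambda\partial_4-\lambda u_3\partial_5$. Their commutator is $\lambda^2\partial_5$ times the left-hand side.

\section{Normal forms of integrable PDEs}

The equivalence class of (\ref{tetra}) does not change under linear changes of ${\bf p}$, or when $M$ is multiplied by constant invertible matrices on either side. By Kronecker's theorem on the pencil $A+\lambda B$ \cite[Chapter XII]{G}, the rows of $M$ can be arranged in blocks which depend on disjoint sets of homogeneous coordinates. Some coordinates may be absent. The blocks are of three kinds:

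\medskip

\noindent -- $L_m$, $m\geq1$: the $m$ rows $(z_0,z_1),(z_1,z_2),\dots,(z_{m-1},z_m)$, in $m+1$ variables.

\noindent -- $J_m$, $m\geq1$: the same rows with $z_0=0$, followed by a constant change of the two columns. This is a Jordan block in $m$ variables, and the change of columns places its eigenvalue anywhere in $P^1$.

\noindent -- $L_m^t$, $m\geq0$: the block $L_{m+1}$ with $z_0=z_{m+1}=0$, which has $m+1$ rows and $m$ variables.

\medskip

We call an equation {\it essentially $n$-dimensional} if it is not equivalent to an equation in fewer than $n$ variables, with the remaining variables as parameters.

\begin{theorem}
An essentially $n$-dimensional integrable equation (\ref{u}) of rank $r\geq4$ which is not equivalent to a linear one is equivalent to exactly one of the fifteen equations below. In each line the Jordan blocks have distinct eigenvalues.

\begin{center}
\footnotesize\upshape
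\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|r|c|l|l|l|}
\hline
&$n$&Type&Rows of $M$&Left-hand side of the equation\\
\hline
1&4&$L_4$&$(1,p_1),(p_1,p_2),(p_2,p_3),(p_3,p_4)$&see (\ref{L4})\\
2&4&$L_3J_1$&$(p_1,p_2),(p_2,p_3),(p_3,p_4),(0,1)$&$u_1(u_{24}-u_{33})-u_2(u_{14}-u_{23})+u_3(u_{13}-u_{22})$\\
3&4&$L_2J_1J_1$&$(p_1,p_2),(p_2,p_3),(p_4,0),(0,1)$&$u_2u_{24}-u_1u_{34}+u_4(u_{13}-u_{22})$\\
4&4&$L_2J_2$&$(p_1,p_2),(p_2,p_3),(1,p_4),(0,1)$&$u_1u_{24}-u_2u_{14}+u_{13}-u_{22}$\\
5&4&$L_1J_1J_1J_1$&$(p_1,p_2),(p_3,0),(p_4,p_4),(0,1)$&$u_1u_{34}-u_3(u_{14}-u_{24})-u_4u_{23}$\\
6&4&$L_1J_1J_2$&$(p_1,p_2),(p_3,0),(1,p_4),(0,1)$&$u_1u_{34}-u_3u_{14}-u_{23}$\\
7&4&$L_1J_3$&$(p_1,p_2),(p_3,p_4),(1,p_3),(0,1)$&$u_1u_{33}-u_3u_{13}+u_{14}-u_{23}$\\
\hline
8&5&$L_3L_1$&$(1,p_1),(p_1,p_2),(p_2,p_3),(p_4,p_5)$&determinant (\ref{tetra})\\
9&5&$L_2L_2$&$(1,p_1),(p_1,p_2),(p_3,p_4),(p_4,p_5)$&determinant (\ref{tetra})\\
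10&5&$L_2L_1J_1$&$(p_1,p_2),(p_2,p_3),(p_4,p_5),(0,1)$&$u_1(u_{25}-u_{34})-u_2(u_{15}-u_{24})+u_4(u_{13}-u_{22})$\\
11&5&$L_1L_1J_1J_1$&$(p_1,p_2),(p_3,p_4),(p_5,0),(0,1)$&$u_3u_{25}-u_1u_{45}+u_5(u_{14}-u_{23})$\\
12&5&$L_1L_1J_2$&$(p_1,p_2),(p_3,p_4),(1,p_5),(0,1)$&$u_1u_{35}-u_3u_{15}+u_{14}-u_{23}$\\
\hline
13&6&$L_2L_1L_1$&$(1,p_1),(p_1,p_2),(p_3,p_4),(p_5,p_6)$&determinant (\ref{tetra})\\
14&6&$L_1L_1L_1J_1$&$(p_1,p_2),(p_3,p_4),(p_5,p_6),(0,1)$&$u_1(u_{36}-u_{45})-u_3(u_{16}-u_{25})+u_5(u_{14}-u_{23})$\\
\hline
15&7&$L_1L_1L_1L_1$&$(1,p_1),(p_2,p_3),(p_4,p_5),(p_6,p_7)$&see (\ref{master})\\
\hline
\end{tabular}
\end{center}

\noindent Conversely, each of these equations is integrable, has rank four, is essentially $n$-dimensional and is not equivalent to a linear equation. Each is equivalent to the integrability of its distribution $\Pi_\lambda$ for generic $\lambda$.
\end{theorem}

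Written out, the first equation is
\begin{equation}
\begin{array}{c}
(u_2-u_1^2)(u_{24}-u_{33})-(u_3-u_1u_2)(u_{14}-u_{23})+(u_4-u_1u_3)(u_{13}-u_{22})\\[1ex]
-(u_1u_3-u_2^2)u_{13}+(u_1u_4-u_2u_3)u_{12}-(u_2u_4-u_3^2)u_{11}=0.
\end{array}
\label{L4}
\end{equation}

\medskip

\noindent{\bf Remark 1.} Equation 14 is that of \cite{S}, obtained there from a system of \cite{FK}. Every equation in the table with a Jordan block is a travelling wave reduction of it, so we claim no novelty for these ten. In particular, equations 6 and 12 go back to \cite{MAS}, equation 5 to \cite{MS}, and equations 4--7 all occur in the tables of \cite{DFKN}. The proof below shows that the equation determines the pencil. For equations 1, 8, 9, 13 and 15 every nonzero combination of $A$ and $B$ has rank four, while in equation 14 the matrix $A$ has a zero row. So these five are not travelling wave reductions of equation 14. We do not know of an earlier occurrence of them.

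\proofhead{Proof of Theorem 1}

The equations in (a)--(c) are integrable by Lemmas 1 and 4. Conversely, let (\ref{u}) be integrable. We first show that
\begin{equation}
\text{\it if $r\geq4$, then at each point $h$ vanishes on some orbit of isotropic pairs.}
\label{orbit}
\end{equation}
Let $\xi_1,\xi_3$ range over one orbit, and let $\xi_2$ range over the null vectors with $(\xi_1,\xi_2)(\xi_3,\xi_2)\neq0$. These triples form an irreducible variety, on which (\ref{int}) reads $PQ=0$. So $P$ or $Q$ vanishes on it identically.

Suppose that $Q\equiv0$. Since the vectors $\xi_2$ span $\C^n$, the vector $h(\xi_1;\xi_3,\xi_3)\,\xi_1-h(\xi_3;\xi_1,\xi_1)\,\xi_3$ lies in $K$. Both coefficients therefore vanish, and (\ref{orbit}) holds.

Suppose that $P\equiv0$. We have
$$
P=-\frac{h(w;\xi_2,\xi_2)}{2(\xi_1,\xi_2)(\xi_3,\xi_2)},\qquad w=(\xi_1,\xi_2)\,\xi_3-(\xi_3,\xi_2)\,\xi_1.
$$
The vectors $w,\xi_2$ are null and orthogonal. They are independent modulo $K$, because $w\notin K$, $(\xi_1,w)=0$ and $(\xi_1,\xi_2)\neq0$. The isotropic pairs $w,\xi_2$ obtained in this way form a nonempty $G$-invariant set, so they contain an orbit. This proves (\ref{orbit}).

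The rest of the argument depends on the rank.

\medskip

\noindent{\bf Case 1: $r\geq5$.} There is only one orbit. By Lemma 3(ii) and (iii) the equation is equivalent to a linear one.

\medskip

\noindent{\bf Case 2: $r=4$.} At the origin write $(v,v)=\det X(v)$, where $X$ is a linear map of $\C^n$ onto the $2\times2$ matrices. Transposing $X$ if necessary, we may assume that the orbit in (\ref{orbit}) consists of the pairs for which $X(\xi),X(v)$ have a common image. The closure of this orbit is the variety
\begin{equation}
{\rm rank}\,\big(X(\xi)\,|\,X(v)\big)\leq1.
\label{det}
\end{equation}
The eight entries of this matrix are independent linear forms in $(\xi,v)$. The ideal of the variety is therefore generated by the $2\times2$ minors \cite[Sect.~6B]{E}. These are $\det X(\xi)$, $\det X(v)$ and, up to sign, the four entries of $\adj X(v)\,X(\xi)$. The polynomial $h(\xi;v,v)$ lies in this ideal, and it is linear in $\xi$ and quadratic in $v$. Hence
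$$
h(\xi;v,v)=\varphi(\xi)\det X(v)-\tr\big(\adj X(v)\,X(\xi)\,Y(v)\big)
$$
for a linear form $\varphi$ and a $2\times2$ matrix $Y$ of linear forms. By (\ref{jet}), the form
\begin{equation}
\tilde f=(1+\varphi(p))\det(dX-Z\,dY),\qquad Z=X(I+Y)^{-1},
\label{model}
\end{equation}
has the same $1$-jet as $f$ at the origin. By (\ref{local}) it defines a generalised tetrahedral equation, which is integrable by Lemma 4. By Lemma 2, $f$ is proportional to $\tilde f$.

\medskip

\noindent{\bf Case 3: $r=3$.} We may assume $n\geq4$. Since the rank is constant, $h(\,\cdot\,;k,k)=0$ for $k\in K$.

\medskip

\noindent{\it Step 1.} We show that at every point
\begin{equation}
h(k;v,v)=h(v;v,k)=0\qquad\text{for all $k\in K$ and all null $v$.}
\label{ker}
\end{equation}
Parametrise the null conic in a complement of $K$ by a quadratic curve $\nu(s)$ with $(\nu(s),\nu(t))=(s-t)^2$. In (\ref{int}) put
$$
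\xi_1=\nu(s)+k_1,\qquad \xi_2=\nu(\tau)+k_2,\qquad \xi_3=\nu(t)+k_1+k,
$$
with $k_1,k_2,k\in K$. All terms lie in the ring of polynomials in $s,t,\tau,k_1,k_2,k$ with $(s-\tau)(t-\tau)$ inverted. In this ring $s-t$ is prime, and $(s-t)^2$ divides $PQ$. At $t=s$ we have
$$
P=-\frac{h(k;\xi_2,\xi_2)}{2(s-\tau)^2},\qquad Q=(s-\tau)^2\big(2h(\xi_1;\xi_1,k)-h(k;\xi_1,\xi_1)\big).
$$
There are three possibilities.

If $s-t$ divides both $P$ and $Q$, these two formulae give (\ref{ker}).

If $(s-t)^2$ divides $P$, then $h(k;\xi_2,\xi_2)=0$, so $a_{12}=a(s,\xi_2)$ does not depend on $k_1$. The difference $P=a(t,\xi_2)-a(s,\xi_2)$ vanishes to second order at $t=s$, so $a$ does not depend on $s$ either. Thus $h(\,\cdot\,;\xi_2,\xi_2)=-2a\,(\,\cdot\,,\xi_2)$. By Lemma 3(i) $h$ is trivial, and a trivial $h$ satisfies (\ref{ker}).

If $(s-t)^2$ divides $Q$, write $Q=(s-\tau)^2U-(t-\tau)^2V$, where $U=h(\xi_1;\xi_3,\xi_3)$ and $V=h(\xi_3;\xi_1,\xi_1)$ do not involve $\tau$. The coefficients of $\tau^2$ and $\tau$ show that $(s-t)^2$ divides $U-V$ and $sU-tV$. So $U$ and $V$ vanish at $t=s$. This means that $h(\xi_1;\xi_1+k,\xi_1+k)=h(\xi_1+k;\xi_1,\xi_1)=0$ for all $k$, and the terms linear in $k$ give (\ref{ker}).

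\medskip

\noindent{\it Step 2.} By (\ref{ker}), $\partial_kf$ is a multiple of $f$ for $k\in K$. Along an integral curve of any vector field in $K$ the form $f$ therefore changes only by a factor. The subspace $K\subset\C^n$ stays constant along the curve, and so the curve stays in $p+K_p$. It follows that the affine spaces $p+K_p$ foliate a neighbourhood of the origin, and that the conformal class of $f$ is constant on each leaf.

Let $E$ be a complement of $K_0$, and let $k_0\in K_0$. Extend $k_0$ to a section of $K$ over $E$, and then to a vector field $k(p)$ which is constant on the leaves. Its Jacobian matrix annihilates $K_p$ and induces an operator $N_p$ on $\C^n/K_p$. Differentiating $f(w,k)=0$ gives
$$
h(v;w,k)=-(w,N_pv).
$$
By (\ref{ker}), the symmetric part of $N_p$ is scalar.

Differentiating $k(p+tk(p))=k(p)$ at $p=0$ gives $N_{tk_0}=N_0(1+tN_0)^{-1}$. The quotient space and its conformal structure are the same at all points $tk_0$. So the coefficient of $t$, which is $-N_0^2$, also has scalar symmetric part. Write $N_0=c+S$ with $c$ scalar and $S$ skew. Then $S^2$ is scalar. In dimension three $\det S=0$, so $S^2=0$. The image of $S$ is then totally null, and has dimension at most one. A skew operator has even rank, so $S=0$.

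\medskip

\noindent{\it Step 3.} We have shown that at the origin both $h(k;\cdot,\cdot)$ and $h(\cdot\,;\cdot,k)$ are multiples of $f$, with coefficients linear in $k\in K$. Adding the trivial term (\ref{triv}) changes these coefficients by $\varphi(k)$ and $\psi(k)/2$. After an equivalence, therefore, $h$ vanishes at the origin whenever one of its arguments lies in $K$. Let $\pi:\C^n\to E$ be the projection along $K_0$. The form $\pi^*(f|_E)$ is integrable and has the same $1$-jet as $f$. By Lemma 2 the two are proportional, which is (c). This completes the proof of Theorem 1. \hfill$\square$

\medskip

\noindent{\bf Remark 2.} The argument of Case 2 also applies for $n=r=3$ if linear degeneracy is assumed. Take for $X$ an isomorphism onto the symmetric $2\times2$ matrices. Then (\ref{det}) defines the pairs of proportional null vectors. This is a rational normal scroll, whose ideal is again generated by the minors \cite[Sect.~6B]{E}. The condition of linear degeneracy $\partial_{(k}f_{ij)}=\varphi_{(k}f_{ij)}$ of \cite{FM} says precisely that $h(\xi;v,v)$ vanishes on it. So the equations of \cite[Theorem~4]{FM} are exactly the nondegenerate equations (\ref{tetra}) with $n=3$.

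\proofhead{Proof of Theorem 2}

\noindent{\it The list.} By Theorem 1 the equation has the form (\ref{tetra}) with $\Phi$ dominant, and no coordinate is absent from $M$. A block $L_0^t$, or two Jordan blocks with the same eigenvalue, would make a $2\times2$ minor of $M$ vanish identically. Both are therefore excluded. Counting rows and variables gives
$$
\#\{\text{blocks }L_m\}-\#\{\text{blocks }L_m^t\}=n-3\geq1.
$$
If a block $L^t_m$ occurs, it takes at least two of the four rows, and there are at least two blocks $L_m$. The type is then $L_1^tL_1L_1$. This is the case $Y=0$, which gives the linear equation $u_{14}=u_{23}$.

Otherwise there are $n-3$ blocks $L_m$, and the remaining rows form at most three Jordan blocks. Their distinct eigenvalues can be moved to prescribed positions by a change of columns, which does not alter the types of the blocks. Distributing the four rows in all possible ways gives the table.

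\medskip

\noindent{\it The rank.} The symbol of equation 1 is nondegenerate at $p=(0,0,1,0)$, and that of equation 2 at $p=(0,1,0,0)$. The symbols of equations 3--7 are nondegenerate at $p=(0,1,1,1)$. For $n\geq5$, a hyperplane section turns a block $L_m$ into a block $J_m$ with any chosen eigenvalue. Choosing a new eigenvalue each time, we reach one of the equations 1--7. Hence all fifteen equations have rank four. They are integrable by Lemma 4. Since there are no blocks $L_m^t$, the matrix $A+\lambda B$ has rank four for generic $\lambda$, and Lemma 5 gives the statement about $\Pi_\lambda$.

\medskip

\noindent{\it The equation determines the type.} Suppose that $M$ and $\tilde M$, possibly with absent coordinates, define the same conformal structure of rank four. Near a generic point $\Phi$ and $\tilde\Phi$ are submersions with the same fibres, namely the leaves of $K$. So $\tilde\Phi=\gamma\circ\Phi$ for a local conformal transformation $\gamma$ of ${\bf Gr}(2,4)$. By Liouville's theorem, $\gamma$ either comes from ${\bf GL}(4)$ or interchanges the two families of null planes.

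In the first case we may assume $\tilde\Phi=\Phi$. Place the origin at the chosen point. After a change of the columns of $\tilde M$ we have $\tilde M(0)=M(0)$, so both matrices can be brought to the form of Sect.~2.3 at once. Then $X(I+Y)^{-1}=\tilde X(I+\tilde Y)^{-1}$. The linear terms give $X=\tilde X$. As $X(p)$ is invertible for generic $p$, we get $Y=\tilde Y$. So $M$ and $\tilde M$ have the same type.

In the second case $h$ vanishes on both orbits, and the equation is equivalent to a linear one by Lemma 3. It is then also defined by a matrix $M_0$ with $Y=0$. Transposing the block $X$ of $M_0$ preserves the equation and the type, and interchanges the two families. So the first case applies to each of $M,\tilde M$ together with one of the two versions of $M_0$. Both have type $L_1^tL_1L_1$.

Thus the type of $M$, including the number of absent coordinates, is an invariant of the equation. The fifteen equations are therefore pairwise inequivalent, and none is equivalent to a linear equation. If one of them were equivalent to an equation in fewer variables, Theorem 1 would represent it by a matrix with absent coordinates, which is impossible. \hfill$\square$

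\section{Remarks on half-flatness and on hyperbolic equations}

Let $n=r=4$. On a solution of (\ref{u}), the inverse of the matrix $f_{ij}$ is a metric $g$ in the space of $x^1,\dots,x^4$. It is {\it half-flat} if the self-dual or the anti-self-dual part of its Weyl tensor vanishes. Equivalently, the curvature tensor satisfies $R(e_1,e_2,e_1,e_2)=0$ whenever $e_1,e_2$ span a null plane of one of the two families. This holds if the generic plane of that family is tangent to a totally null surface \cite{P}.

\begin{theorem}
For $n=r=4$, equation (\ref{u}) is integrable if and only if $g$ is half-flat on every solution.
\end{theorem}

\proofhead{Proof}

An integrable equation has the form (\ref{tetra}). By Lemma 5, the integral surfaces of the distributions $\Pi_\lambda$ make $g$ half-flat with respect to the $\alpha$-planes. Here and below $f$ is used to identify vectors with covectors, so that a null plane is its own annihilator.

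For the converse, let $S$ and $U$ be the tensors of second and third derivatives of $u$ at $x=0$, and let $p$ be the gradient. By the Cauchy--Kovalevskaya theorem these data are constrained only by (\ref{u}) and its first derivatives. Thus $S$ is trace-free, and the trace of $U$ is a given quadratic expression in $S$ whose coefficients depend only on the $1$-jet of $f$. The admissible triples $(p,S,U)$ form a connected complex manifold, so the same family of null planes serves for all solutions. Call it the $\alpha$-family, and call the other one the $\beta$-family.

Let $e_1,e_2$ span an $\alpha$-plane $\Pi$. The coordinate formula for the curvature turns $R(e_1,e_2,e_1,e_2)=0$ into
\begin{equation}
T_{11}(e_2,e_2)-2T_{12}(e_1,e_2)+T_{22}(e_1,e_1)+\ldots=0,
\label{curv}
\end{equation}
where
$$
T_{ij}=h(U(e_i,e_j);\cdot,\cdot)+H(Se_i,Se_j;\cdot,\cdot).
$$
The omitted terms are quadratic in $S$ and involve only the $1$-jet of $f$.

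For a null vector $\xi\notin\Pi$ put $w_\xi=(\xi,e_1)e_2-(\xi,e_2)e_1$. The null plane $\langle\xi,w_\xi\rangle$ meets $\Pi$ in a line, so it is a $\beta$-plane. Up to scale, every $\beta$-pair arises in this way for some $\Pi$. Taking $S=0$ and $U=\xi\otimes\xi\otimes\xi$ in (\ref{curv}) gives $h(\xi;w_\xi,w_\xi)=0$. So $h$ vanishes on $\beta$-pairs at every point.

Fix a point and take it as the origin. The construction of (\ref{model}) used only the vanishing of $h$ on an orbit. It gives an integrable form $\tilde f$ with the same $1$-jet as $f$ and the same labelling of the two families. Put $\Delta=H-\tilde H$ at the origin.

A $\beta$-pair $\xi,\zeta$ at the origin extends to fields of $\beta$-pairs for $f$ and for $\tilde f$ which agree to first order. This follows from the implicit function theorem, since the three equations of an isotropic pair have independent differentials. Both $h$ and $\tilde h$ vanish on their $\beta$-pairs at all points. Differentiating these two identities and subtracting, we get
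\begin{equation}
\Delta(v,\xi;\zeta,\zeta)=0\qquad\text{for all $v$ and all $\beta$-pairs $\xi,\zeta$.}
\label{D}
\end{equation}

The forms $f$ and $\tilde f$ have the same admissible $(S,U)$ at the origin, and both satisfy (\ref{curv}). Take $S=\xi\otimes\xi+\zeta\otimes\zeta$, where $\xi,\zeta$ are now generic null vectors, and subtract:
$$
\Delta(\xi,\xi;w_\xi,w_\xi)+2\Delta(\xi,\zeta;w_\xi,w_\zeta)+\Delta(\zeta,\zeta;w_\zeta,w_\zeta)=0.
$$
The outer terms vanish by (\ref{D}), so the middle one does too. By (\ref{D}) we also have $\Delta(\xi,\zeta;w_\xi,w_\xi)=\Delta(\xi,\zeta;w_\zeta,w_\zeta)=0$. Since $w_\xi,w_\zeta$ is a basis of $\Pi$, the form $\Delta(\xi,\zeta;\cdot,\cdot)$ vanishes on $\Pi$. Every null vector $\eta$ lies in an $\alpha$-plane, so $\Delta(\xi,\zeta;\eta,\eta)=0$ for all null $\xi,\zeta,\eta$. Thus (\ref{int}) for $f$ at the origin follows from (\ref{int}) for $\tilde f$. The point was arbitrary, so $f$ is integrable. \hfill$\square$

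\medskip

By \cite{CK}, a nondegenerate second order equation in 4D which has a nondegenerate dispersionless Lax pair is half-flat on every solution. So every equation (\ref{u}) with $n=r=4$ which has such a Lax pair is equivalent to a linear equation or to one of the equations 1--7.

The classification has the following consequence for real wave equations.

\medskip

\noindent{\bf Corollary.} {\it Let $n\geq4$, and let $f_{ij}$ be real-analytic of signature $(1,n-1)$. If (\ref{u}) is integrable, then a real equivalence takes it to the linear wave equation.}

\proofhead{Proof}

By (\ref{orbit}), $h$ vanishes on an orbit of complex isotropic pairs. For $n\geq5$ this is the only orbit. For $n=4$ and Lorentzian signature, complex conjugation interchanges the two orbits, so the real tensor $h$ vanishes on both. By Lemma 3(ii) $h$ is trivial, and taking real parts in (\ref{triv}) makes $\varphi,\psi$ real. A real equivalence therefore makes $h$ vanish at a point. By Lemma 2, $f$ is then proportional to a constant form. \hfill$\square$

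\medskip

We have not listed the real forms of the fifteen equations. Nor have we attempted to classify all quadratic complexes, or all conformally flat ones, in $P^n$ for $n\geq4$; the proofs above do not require either classification.

\end{document}
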